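\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Decoding binary node labels on arbitrary graphs]{Decoding binary node labels on arbitrary graphs: Sharp threshold and efficient recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binary labels are placed on the vertices of a graph $G$. On every edge we observe the parity of the two labels, flipped independently with probability $\eps$. Sharp thresholds for exact recovery are known for Erd\H{o}s--R\'enyi graphs and a few other families. We determine the threshold for an arbitrary graph and attain it in polynomial time. Let $c$ be the minimum cut of $G$, let $\beta_G$ solve $\sum_C e^{-\beta_G|C|}=1$, where $C$ ranges over the cuts, and let $\beta=D(1/2\|\eps)$. Suppose that $\eps$ is bounded away from $0$, or that $c\to\infty$. For every fixed $\delta>0$, exact recovery is impossible if $\beta\le(1-\delta)\beta_G$ or if $\beta c$ is bounded, and a polynomial-time algorithm achieves it if $\beta\ge(1+\delta)\beta_G$ and $\beta c\to\infty$. To first order, then, recovery is possible exactly when $G$ stays connected after each edge is deleted with probability $2\sqrt{\eps(1-\eps)}$. No expansion, regularity or randomness of $G$ is assumed.
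\end{abstract}

\maketitle

\section{Introduction}

In synchronization, community detection and the decoding of graph-based codes, unknown variables sit at the vertices of a graph and are seen only through noisy comparisons along its edges. The simplest such model is
\begin{equation}\label{eq:model}
Y=B_Gx\oplus Z,
\end{equation}
where $B_G$ is the incidence matrix of $G$, the vector $x$ holds the binary labels, and $Z$ has i.i.d.\ Bernoulli$(\eps)$ entries. The goal is \emph{exact recovery}: to find $x$, up to a global flip, with probability tending to one as the number $n$ of vertices grows.

Abbe, Bandeira, Bracher and Singer \cite{ABBS} located the threshold for Erd\H{o}s--R\'enyi graphs as $\eps\to1/2$, and came within a factor $2$ of it by semidefinite programming (SDP). For a deterministic $d$-regular graph with Cheeger constant $h_G$, they showed that maximum likelihood (ML) decoding succeeds if $d\,h_G\,D(1/2\|\eps)>\log n$, and that the SDP succeeds under a condition on the spectral gap. They pointed out that expansion is not necessary, and raised two questions.
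\begin{itemize}
\item {\bf Information:} which characteristic of a graph decides whether recovery is possible?
\item {\bf Computation:} can a polynomial-time algorithm match the ML decoder?
\end{itemize}
We answer both, with the sharp constant, for arbitrary graphs. The characteristic is the exponential growth rate of the number of cuts, and there is no computational gap.

\section{Related work}

For Erd\H{o}s--R\'enyi graphs the second question was settled by Hajek, Wu and Xu \cite{HWX} and by Bandeira \cite{Ban}. The SDP succeeds down to the threshold $np(\sqrt{1-\eps}-\sqrt\eps)^2=\log n$. Random regular graphs are also discussed in \cite{HWX}, and nonconvex methods in \cite{MABB}. Chen, Kamath, Suh and Tse \cite{CKST} found sharp thresholds and fast algorithms for measurements sampled from rings, lines, grids and small-world graphs.

The closest work on general graphs is by Chen, Suh and Goldsmith \cite{CSG}. They give necessary and sufficient conditions in terms of the minimum cut and a cut-homogeneity exponent, which is a close relative of our $c\beta_G$. Their conditions agree up to constant factors on homogeneous graphs, and they use the ML decoder. Guruswami, Hsieh, Kothari and Manohar \cite{GHKM} note that Karger's sampling theorem \cite{Kar} gives information-theoretic recovery when the minimum cut is large. For any graph with $\Omega(n\log^3n)$ edges and constant noise, they identify in polynomial time the corrupted edges outside a small discarded set. We know of no earlier sharp threshold for arbitrary graphs, even for unbounded computation.

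Comparisons between errors and erasures also appear in \cite{AB,PW}, which bound pairwise correlations by percolation with retention probability $(1-2\eps)^2$, and in \cite{HSS}, for general linear codes. Our retention probability is $(\sqrt{1-\eps}-\sqrt\eps)^2$, about half as large as the former when $\eps\to1/2$. The techniques that we borrow are credited where they are used.

\section{Model and results}

Let $G=(V,E)$ be a connected multigraph with $n\ge3$ vertices. A \emph{cut} is the set $\partial S$ of edges leaving a nonempty proper subset $S\subset V$, and $c$ is the size of a smallest cut. We write \eqref{eq:model} multiplicatively. The labeling $x\in\{\pm1\}^V$ is uniform, $x_e=x_ax_b$ for an edge $e=ab$, and we observe $Y_e=x_e\zeta_e$. The $\zeta_e\in\{\pm1\}$ are independent and equal $-1$ with known probability $\eps\in(0,1/2)$. Both $G$ and $\eps$ may depend on $n$.

Define the \emph{field} $J$, the \emph{bias} $\theta$ and the exponent $\beta$ by
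\[
J=\tfrac12\log\tfrac{1-\eps}{\eps},\qquad \theta=1-2\eps=\tanh J,\qquad \beta=D(1/2\|\eps)=\log\cosh J .
\]
Then $\EE e^{-J\zeta_e}=e^{-\beta}=2\sqrt{\eps(1-\eps)}$. Since $\tanh$ is increasing and concave on $[0,\infty)$,
\begin{equation}\label{eq:elem}
\beta\le J\theta\le2\beta,\qquad a^2\beta\le\log\cosh(aJ)\le a\beta\quad(0\le a\le1).
\end{equation}
The graph enters through
\[
Z_G(s)=\sum_{\text{cuts }C}e^{-s|C|}\qquad\text{and the number $\beta_G$ with}\qquad Z_G(\beta_G)=1 .
\]

Fix $\delta\in(0,1)$. Suppose that $\eps$ is bounded away from $0$ (it may tend to $1/2$ at any rate), or that $c\to\infty$. We prove the following.
\begin{itemize}
\item Exact recovery is impossible if $\beta\le(1-\delta)\beta_G$ or if $\beta c$ is bounded (Theorem~\ref{thm:nec}).
\item Exact recovery is possible in polynomial time if $\beta\ge(1+\delta)\beta_G$ and $\beta c\to\infty$ (Theorem~\ref{thm:alg}).
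\end{itemize}
The number $\beta_G$ is also the connectivity threshold of $G$ under random deletions (Theorem~\ref{thm:conn}). So errors of probability $\eps$ have the same threshold as erasures of probability $2\sqrt{\eps(1-\eps)}$.

Corollary~\ref{cor:values} gives two consequences, which we state here for $\eps\to1/2$. For every simple $d$-regular graph with $d\,h_G\to\infty$, the threshold for efficient recovery is
\[
\frac d{\log n}=\frac{2+o(1)}{(1-2\eps)^2}.
\]
For every graph whatsoever, $c/\log n\ge(4+\delta)/(1-2\eps)^2$ suffices for efficient recovery, and the constant $4$ is optimal. The SDP guarantee in \cite{ABBS} reaches this constant only for regular graphs whose nontrivial normalized eigenvalues are all $o(1)$.

The achievability result needs no assumption on $\eps$ or $c$ beyond $\beta c\to\infty$. The converse does need one. On a tree $\beta_G\sim\log n$, yet recovery is possible as soon as $n\eps\to0$.

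\section{Information Theoretic Bounds}

\subsection{A Necessary Condition for Successful Recovery}

\begin{theorem}\label{thm:nec}
Every estimator fails with probability at least $\frac14e^{-2\beta c}$. If $c\to\infty$, $\beta_Gc\to\infty$ and $\beta\le(1-\delta)\beta_G$, then every estimator fails with probability $1-o(1)$.
\end{theorem}

The converse in \cite{ABBS} considers only cuts around single vertices. In general the cuts that matter overlap heavily, and we control the overlaps through their VC dimension. We use three standard facts about a family of sets of VC dimension at most $d$; see \cite{Hau} and \cite[Chapter 8]{Ver}.
\begin{itemize}
\item (Sauer--Shelah) It has at most $(em/d)^d$ traces on any $m\ge d$ points.
\item (Haussler) For any probability measure and $0<\kappa\le1$, a subfamily whose pairwise symmetric differences have measure greater than $\kappa$ has at most $e(d+1)(2e/\kappa)^d$ members.
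\item (Dudley) If $\xi_1,\dots,\xi_m$ are independent, centered and bounded by $2$, then $\EE\max_A|\sum_{i\in A}\xi_i|=O(\sqrt{dm})$, where $A$ ranges over the family.
\end{itemize}

Bounds like those of the next lemma are familiar from network reliability \cite{LP} and failure detection \cite{Kle}.

\begin{lemma}\label{lem:trees}
We have $1+Z_G(s)\le(1+e^{-sc/2})^{n-1}$. The vertex sets $S$ with $|\partial S|\le t$ have VC dimension at most $8t/c+1$. The cuts of size at most $t$, as edge sets, have VC dimension at most $5(8t/c+1)$.
\end{lemma}

\begin{proof}
By the Nash-Williams--Tutte theorem, a $2c$-edge-connected multigraph has $c$ edge-disjoint spanning trees \cite{Die}. Doubling the edges of $G$, we get spanning trees $T_1,\dots,T_c$ that use each edge at most twice. By the AM--GM inequality,
\[
e^{-s|C|}\le\frac1c\sum_ie^{-sc|C\cap T_i|/2}.
\]
The map $C\mapsto C\cap T_i$ is a bijection from the cuts and $\emptyset$ to the subsets of $T_i$. Summing gives the first claim.

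Suppose that $2j$ vertices are shattered. In each $T_i$ they can be paired by $j$ edge-disjoint paths: take a pairing of least total length. Choose a uniformly random subset of these vertices, and a set $S$ of the family with that trace. Each of the $cj$ paths has its ends separated with probability $1/2$. Hence $2t\ge cj/2$, which gives the second claim.

Let $d=\lfloor8t/c+1\rfloor$. Any $5d$ edges have at most $10d$ endpoints, so they carry at most $(10e)^d<2^{5d}$ traces. This gives the third claim.
\end{proof}

\begin{lemma}\label{lem:coset}
For every $A\subseteq E$ we have $\sum_Ce^{-s|C\triangle A|}\le1+Z_G(s)$.
\end{lemma}

\begin{proof}
Let $F$ contain each edge independently with probability $e^{-s}$. The cuts and $\emptyset$ form a group under $\triangle$. Its elements $C$ with $C\triangle A\subseteq F$, if there are any, form a coset of the subgroup $\{C:C\subseteq F\}$. Compare cardinalities and take expectations.
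\end{proof}

The next lemma is the comparison argument for random-cluster measures \cite[Chapter 3]{Gri}. Here $\EE_p$ refers to i.i.d.\ Bernoulli$(p)$ coordinates.

\begin{lemma}\label{lem:compare}
Suppose that raising any coordinate increases $f:\{0,1\}^E\to\mathbb R$ by an amount in $[0,1]$. If $\lambda>0$ and $\frac{p'}{1-p'}\ge e^\lambda\frac p{1-p}$, then $\EE_pe^{\lambda f}\cdot\EE_{p'}e^{-\lambda f}\le1$.
\end{lemma}

\begin{proof}
Tilt the Bernoulli$(p)$ measure by $e^{\lambda f}$. Given the other coordinates, each coordinate is now $1$ with probability at most $p'$. So the tilted measure is stochastically dominated by the Bernoulli$(p')$ measure. The decreasing function $e^{-\lambda f}$ has tilted mean $1/\EE_pe^{\lambda f}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Reveal that $x$ is one of two labelings that differ across a minimum cut. The two laws $\mu,\mu'$ of $Y$ satisfy $\sum\sqrt{\mu\mu'}=e^{-\beta c}$. The error is therefore at least $\frac12\sum\min(\mu,\mu')\ge\frac14e^{-2\beta c}$.

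For the second claim it suffices to find, with probability $1-o(1)$, a cut with $\sum_{e\in C}\zeta_e<0$. Then $x$ does not maximize the likelihood, and ML decoding is optimal.

Let $\log\cosh J_*=\beta_G$ and $\theta_*=\tanh J_*$. The hypotheses give $\theta_*^2c=(1-e^{-2\beta_G})c\to\infty$. Put $\rho=\delta/4$. By \eqref{eq:elem}, $J\le(1-2\rho)J_*$. Since $Z_G(\beta_G)=1$, there is $t=2^jc$ with $j\ge1$ such that the family $\F$ of cuts with size in $[t/2,t)$ satisfies
\[
z:=\sum_{C\in\F}e^{-\beta_G|C|}\ge c/t=e^{-o(\beta_Gt)} .
\]
Its VC dimension is at most $d=O(t/c)$. Let $M=\min_{C\in\F}\sum_{e\in C}\zeta_e$.

\emph{Planting a bad cut.} Let $\PP_1$ be the law of $\zeta$ at field $J_1=(1-\rho)J_*$, and define $h$ by $\tanh h=\rho\theta_*/4$. The planted law picks $C\in\F$ with probability $e^{-\beta_G|C|}/z$, draws $\zeta_e$ with mean $-\tanh h$ for $e\in C$, and draws the other coordinates as under $\PP_1$. Its density with respect to $\PP_1$ is
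\[
L=\frac1z\sum_{C'\in\F}e^{-\beta_G|C'|}\prod_{e\in C'}\ell(\zeta_e),\qquad \ell(\zeta)=e^{-(J_1+h)\zeta}\,\frac{\cosh J_1}{\cosh h}.
\]
By \eqref{eq:elem}, $\log\cosh J_1\le(1-\rho)\beta_G$ and $(J_1+h)\tanh h\le\rho J_*\theta_*/2\le\rho\beta_G$. Hence
\[
\log\ell(\zeta)\le\beta_G-(J_1+h)(\zeta+\tanh h).
\]
Put $\Delta=\max_{C'\in\F}|\sum_{e\in C\cap C'}(\zeta_e+\tanh h)|$. Dudley's bound gives $\EE\Delta=O(t/\sqrt c)=o(\theta_*t)$. Averaging over the coordinates outside $C$,
\begin{equation}\label{eq:planted}
\EE[L\mid C,\zeta|_C]\le\frac{e^{2J_*\Delta}}z\sum_{C'\in\F}e^{-\beta_G|C'\setminus C|}.
\end{equation}

Apply Haussler's bound on $C$ with $\kappa=1/(\beta_Gc)$. It yields $\exp(O(d\log(1/\kappa)))=e^{o(\beta_Gt)}$ sets $A\subseteq C$ such that each $C'\cap C$ differs from one of them in at most $\kappa t$ edges. For that $A$ we have $|C'\triangle A|\le|C'\setminus C|+\kappa t$. By Lemma~\ref{lem:coset}, each $A$ accounts for at most $2e^{\beta_G\kappa t}$ of the sum in \eqref{eq:planted}. So that sum is $e^{o(\beta_Gt)}$.

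By Markov's inequality, with planted probability at least $1/2$ both $L\le e^{o(\beta_Gt)}$ and $M\le-|C|\tanh h+\Delta\le-\rho\theta_*t/10$. Consequently
\[
\PP_1(M\le-\rho\theta_*t/10)\ge e^{-o(\beta_Gt)} .
\]

\emph{Raising the noise.} Apply Lemma~\ref{lem:compare} to $f=-M/2$, as a function of the error indicators, with $\lambda=2\rho J_*$. The odds of an error at field $J$ are $e^{-2J}\ge e^\lambda e^{-2J_1}$. Thus, at the true noise level,
\[
\PP(M\ge0)\le\EE e^{-\lambda f}\le\frac1{\EE_1e^{\lambda f}}\le\exp\bigl(-\rho^2J_*\theta_*t/10+o(\beta_Gt)\bigr).
\]
This tends to $0$, because $J_*\theta_*\ge\beta_G$ and $\beta_Gt\to\infty$.
\end{proof}

\subsection{A Matching Sufficient Condition}

By the Chernoff and union bounds, ML decoding fails with probability at most $Z_G(\beta)$. For $s\ge\beta_G$,
\begin{equation}\label{eq:decay}
Z_G(s)\le e^{-(s-\beta_G)c}.
\end{equation}
So ML decoding succeeds if $\beta\ge(1+\delta)\beta_G$ and $\beta c\to\infty$. The next theorem interprets the threshold.

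\begin{theorem}\label{thm:conn}
Suppose that $\beta_Gc\to\infty$, and delete each edge of $G$ independently with probability $e^{-s}$. With probability $1-o(1)$, what remains is connected if $s\ge(1+\delta)\beta_G$ and disconnected if $s\le(1-\delta)\beta_G$.
\end{theorem}

\begin{proof}
The first claim follows from \eqref{eq:decay}. For the second, let $N$ be the number of components, and let subscripts indicate the parameter $s$. Put $a=1+\delta/2$, so that $\beta_G-as\ge\delta\beta_G/2$. Since $e^{as}-1\ge a(e^s-1)$, Lemma~\ref{lem:compare} with $f=N-1$ and $e^\lambda=a$ gives
\[
\EE_{as}\,a^{N-1}\le1/\PP_s(N=1).
\]
The cuts that are deleted entirely are the cuts of the graph obtained from $G$ by contracting the surviving edges. Apply Lemma~\ref{lem:trees} to that graph at parameter $\beta_G-as$, and then Jensen's inequality:
\[
2=1+Z_G(\beta_G)\le\EE_{as}\bigl(1+e^{-\delta\beta_Gc/4}\bigr)^{N-1}\le\bigl(\EE_{as}\,a^{N-1}\bigr)^{o(1)}.
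\]
Hence $\PP_s(N=1)\to0$.
\end{proof}

For a $d$-regular graph, $h_G$ is the minimum of $|\partial S|/(d|S|)$ over $0<|S|\le n/2$.

\begin{corollary}\label{cor:values}
Every graph has $\beta_G\le(2+o(1))\log n/c$, with equality for the cycle whose edges have multiplicity $c/2$. Every simple $d$-regular graph with $d\,h_G\to\infty$ has $c=d$ for large $n$, and $\beta_G=(1+o(1))\log n/d$.
\end{corollary}

\begin{proof}
The first bound follows from Lemma~\ref{lem:trees}, and the cycle has $\binom n2$ minimum cuts.

In the regular case $d\to\infty$, and single vertices give $\beta_G\ge\log n/d$. We have $|\partial S|\ge|S|(d+1-|S|)$ for $|S|\le d/2$, and $|\partial S|\ge h_Gd^2/2$ for $d/2<|S|\le n/2$. So $c=d$, and cuts with more than $\sqrt d$ vertices on both sides have size $\omega(d)$.

Delete edges with parameter $s=(1+\delta)\log n/d$. The expected number of components with at most $\sqrt d$ vertices is at most $\sum_{j\ge1}n^je^{-sj(d-\sqrt d)}=o(1)$. So contracting the components leaves, with high probability, a graph all of whose cuts have size $\omega(d)$. By Lemma~\ref{lem:trees}, an independent sample with parameter $\delta\log n/d$ connects it with high probability. The union of the two samples has parameter $(1+2\delta)\log n/d$. Now apply Theorem~\ref{thm:conn} and let $\delta\to0$.
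\end{proof}

\section{Computationally efficient recovery}

\begin{theorem}\label{thm:alg}
For every $\delta\in(0,1)$ there is a randomized algorithm that takes $(G,\eps,Y)$ as input, runs in time $|E|^{O_\delta(1)}$, and has the following property. If $\beta\ge(1+\delta)\beta_G$ and $\beta c\to\infty$, it outputs $\pm x$ with probability $1-o(1)$.
\end{theorem}

Arithmetic operations and biased coin tosses are counted at unit cost.

The algorithm repeatedly determines the parity of two vertices and merges them. In each round it finds a minimal piece of the graph with a small boundary. If the piece has bounded size, it contains two vertices whose parity does not depend on what happens outside. If the piece is large, an SDP run on a small part of the data gives a list of approximate labelings, and two tests select one that is right on a chosen edge. This division follows the recursive understanding method for cut problems \cite{KT,CCHPP}.

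From here on, constants may depend on $\delta$.

\subsection{Splitting the data}

The following simulation is known from differential privacy \cite{KOV}.

\begin{lemma}\label{lem:split}
Let $J_1+\dots+J_r\le J$. From one observation of $x_e$ with field $J$ one can generate, without knowing $x_e$, independent observations with fields $J_1,\dots,J_r$.
\end{lemma}

\begin{proof}
Let $\mu_\pm$ be the desired laws on $\{\pm1\}^r$ when $x_e=\pm1$. Their ratio lies in $[e^{-2J},e^{2J}]$. So $\tilde\mu_\pm=((1-\eps)\mu_\pm-\eps\mu_\mp)/(1-2\eps)$ are probability measures, and $(1-\eps)\tilde\mu_\pm+\eps\tilde\mu_\mp=\mu_\pm$. Output a sample from $\tilde\mu_{Y_e}$.
\end{proof}

We may assume that $J$ is bounded. Indeed, if $J\ge\log(n|E|)$, then with high probability no edge is corrupted. If $8/\delta<J<\log(n|E|)$, replace each edge by $r=\lceil\delta J/8\rceil$ parallel edges of field $J/r$. This divides $\beta_G$ by $r$ and multiplies $c$ by $r$. The new $\beta$ is at least $J/r-\log2\ge(1-\delta/4)\beta/r$. So the hypotheses still hold with $\delta/2$ in place of $\delta$.

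Give each edge the weight $w=\beta/(1+\delta)\ge\beta_G$. Write $w(F)=w|F|$ for an edge set $F$, and $w(S,T)$ for the weight between disjoint vertex sets. Then $wc\to\infty$ and
\begin{equation}\label{eq:Z}
\sum_Ce^{-w(C)}\le1 .
\end{equation}

Split $Y$ into the \emph{main data} $Y^0$, of field $(1-2\rho)J$, and two \emph{hints} $Y^1,Y^2$, of field $\rho J$. The constant $\rho$ is so small that $\tanh(\rho J)\le1/2$ and $\log\cosh((1-2\rho)J)\ge(1+\delta/2)w$. We also use \emph{degraded} copies of $Y^1$, in which each entry is flipped independently with probability $1/4$.

Multiply every observation of bias $\theta'$ by $w/\theta'$, so that its mean is $wx_e$. Since $J$ is bounded, there is a constant $\sigma$ with $w/\theta'^2\le\sigma^2$ for all the biases in use. In particular $w\le\sigma^2$. By Hoeffding's lemma, every rescaled observation $\tilde Y_e$ satisfies
\begin{equation}\label{eq:subg}
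\tilde Y_e^2\le\sigma^2w,\qquad \EE\exp\bigl(s(\tilde Y_ex_e-w)\bigr)\le e^{s^2\sigma^2w/2}\quad(s\in\mathbb R).
\end{equation}
Put $W_e=Y^0_ex_e$, and define $W(F)$ and $W(S,T)$ by summation.

\begin{lemma}\label{lem:typical}
There are constants $\gamma,\Gamma>0$ such that, with probability $1-o(1)$, for all cuts $C$ and all disjoint nonempty $S,T\subset V$,
\begin{align}
W(C)&\ge\gamma\,w(C),\label{eq:S}\\
|W(S,T)|&\le\Gamma\sqrt{w(S,T)\,\bigl(w(\partial S)+w(\partial T)\bigr)}.\label{eq:U}
\end{align}
\end{lemma}

\begin{proof}
Let $J_0,\theta_0,\beta_0$ be the parameters of the main data. By the Chernoff bound and \eqref{eq:elem}, a cut violates \eqref{eq:S} with probability at most
\[
e^{(\gamma J_0\theta_0-\beta_0)|C|}\le e^{-(1-2\gamma)\beta_0|C|}\le e^{-(1+\delta/4)w(C)}
\]
for small $\gamma$. By \eqref{eq:subg}, a pair $(S,T)$ violates \eqref{eq:U} with $\Gamma=1+2\sigma$ with probability at most $2e^{-2w(\partial S)-2w(\partial T)}$. Both sums are $o(1)$, by \eqref{eq:Z} and $wc\to\infty$.
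\end{proof}

\subsection{The contraction scheme}

The algorithm maintains a partition of $V$ into $k$ parts and a labeling $z$ that is $+1$ on the first vertex of each part. It starts with singletons. Suppose that $z=\pm x$ on each part. Contract the parts, discard loops, and multiply the observations on each edge $ij$ by $z_iz_j$. The result is an instance of the model on $k$ vertices with the same noise variables. Its cuts are cuts of the original graph, so \eqref{eq:Z}, \eqref{eq:S} and \eqref{eq:U} persist. From now on $G$, $V$ and $x$ refer to this current instance, and
\[
\Lambda=\log k .
\]
A \emph{round} selects two vertices, guesses their parity, and merges them. Once $k\le\log n$, we maximize $\sum_eY^0_ey_e$ by exhaustive search, which gives $\pm x$ by \eqref{eq:S}. Thus $k$ is large in every round, and asymptotic notation will refer to $k\to\infty$.

We fix constants in the following order. Let
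\[
\Theta=134\sigma^2,\qquad A_0=7+8\Theta,\qquad A=8A_0 .
\]
The integer $q$ is defined in Section~\ref{sec:small} and depends only on $A,\gamma,\Gamma$. Let $D_0=(q+1)A_0$. Choose $\eta\le1$, then $q'\ge q+8A$, then $\tau\le\eta$, so that
\begin{gather}
q^2\Gamma\sqrt{2\eta(D_0+A)}\le\gamma/20,\label{eq:eta}\\
16(q+2)AD_0(D_0/\eta)^q\le\eta q',\label{eq:qprime}\\
q'^2\Gamma\sqrt{2\tau(A+q'A_0)}\le\gamma/8,\qquad q^2\tau+q\sqrt{2\Theta\tau}\le\gamma/20.\label{eq:tau}
\end{gather}

A pair $\{a,b\}$ is \emph{heavy} if $w(a,b)\ge\tau\Lambda$, and \emph{light} otherwise. A vertex is \emph{weak} if it lies in a set $S$ with $|S|\le q'$ and $w(\partial S)\le\Lambda/2$. By \eqref{eq:Z}, the set $V_0$ of weak vertices has at most $q'\sqrt k$ elements. Call $P\subseteq V$ \emph{admissible} if
\[
|P|\ge q,\qquad w(\partial P)\le A\Lambda,\qquad |P\cap V_0|\le k^{-1/4}|P| .
\]
The set $V$ is admissible. Let $P$ be an admissible set of least cardinality, and write $P^c=V\setminus P$.

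We can find $P$ in polynomial time. By \eqref{eq:Z} there are at most $k^A$ cuts of weight at most $A\Lambda$. They can be listed by assigning vertices to sides one at a time and pruning with a minimum cut computation \cite{VY}.

A round falls into the first of the following cases that applies.
\begin{enumerate}
\item Some pair has $w(a,b)\ge A_0\Lambda$. Select it, and guess by majority vote in $Y^2$.
\item $|P|\le q'$. This is treated in Section~\ref{sec:small}.
\item $|P|>q'$. This is treated in Section~\ref{sec:large}.
\end{enumerate}

For the analysis, consider the \emph{reference process}, in which every guess is replaced by the true parity. The algorithm follows it until the first wrong guess. The pair selected in a round will depend only on the current graph, on fresh coin tosses, and on the main data of heavy pairs. Weights of pairs only grow and $\Lambda$ only decreases, so an edge that was once in a heavy pair is never again in a light pair.

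Now condition on $x$ and on everything used to select pairs in earlier rounds of the reference process. It follows that \emph{the hints, and the main data on the currently light pairs, still have their original product law.} This is why the same data can be used in every round.

\begin{proposition}\label{prop:round}
In each round, under this conditioning, there is an event of probability $1-O(k^{-4})$ on which \eqref{eq:S} and \eqref{eq:U} imply that the guess is correct.
\end{proposition}

Summing over $k>\log n$ and using Lemma~\ref{lem:typical} proves Theorem~\ref{thm:alg}. In Case (1) the proposition holds because, by \eqref{eq:subg}, the vote is wrong with probability at most $e^{-A_0\Lambda/(2\sigma^2)}\le k^{-4}$. In the other two cases, every pair has weight less than $A_0\Lambda$.

\subsection{Small pieces}\label{sec:small}

Suppose that $|P|\le q'$. Then $P$ has no weak vertex, so $w(\partial S)>\Lambda/2$ for every nonempty $S\subseteq P$. Let $F$ be the set of edges in heavy pairs inside $P$. Give $y\in\{\pm1\}^P$ the \emph{score} $\sum_{e\in F}Y^0_ey_e$. If $y$ differs from $x$ exactly on $S$, then the score of $x$ exceeds that of $y$ by $2W(F\cap\partial S)$.

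Each $a\in P$ has $w(\partial a)\le(A+q'A_0)\Lambda$. By \eqref{eq:U} and \eqref{eq:tau}, the sum of $|W(a,b)|$ over the light pairs in $P$ is at most $\gamma\Lambda/8$. So for nonempty $S\subseteq P$,
\begin{align*}
W(F\cap\partial S)&\ge W(\partial S)-|W(S,P^c)|-\gamma\Lambda/8\\
&\ge\tfrac34\gamma\,w(\partial S)-\Gamma\sqrt{(1+2A)\,w(S,P^c)\,w(\partial S)} .
\end{align*}
With $\kappa=\gamma^2/(4\Gamma^2(1+2A))$ we conclude that, for nonempty $S$,
\begin{equation}\label{eq:beats}
x\text{ scores strictly more than }y\quad\text{whenever}\quad w(S,P^c)\le\kappa\,w(\partial S).
\end{equation}

Let $y^0$ maximize the score. Since $w(S,P^c)\le A\Lambda$ always, \eqref{eq:beats} shows that $x|_P$ is obtained from $y^0$ by flipping a member of
\[
\F=\{S\subseteq P:\ w(\partial S)\le A\Lambda/\kappa\}.
\]
Apply Lemma~\ref{lem:trees} to the graph with $P^c$ contracted to one vertex. It shows that $\F$ has VC dimension at most $16A/\kappa+1$. By Haussler's bound, a greedy procedure partitions $\F$ into at most $q_0$ classes such that $w(S\triangle S',P^c)\le\kappa\Lambda/2$ within each class. Here $q_0$ depends only on $A$ and $\kappa$. We define $q=2^{q_0}+1$.

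In each class, find the flip of $y^0$ with the highest score. By \eqref{eq:beats}, $x|_P$ is the winner of its class. Since $|P|>2^{q_0}$, some two vertices of $P$ agree with each other in every winning labeling. Select them and guess parity $+1$. The guess is correct, and the selection used only heavy pairs. This proves Proposition~\ref{prop:round} in Case (2).

\subsection{Approximate recovery by SDP}

Large pieces need an estimator that is accurate on most edges of an arbitrary graph. We delete edges of high effective resistance, in the spirit of \cite{AALO}, and then solve the SDP of \cite{ABBS}. The analysis follows a resolvent through rank-one updates, as in \cite{BSS}, and uses Grothendieck's inequality, as in \cite{GV}. We need the latter in this form: if $\Sigma\succeq0$ has unit diagonal, then
\[
\Bigl|\sum_{a,b}m_{ab}\Sigma_{ab}\Bigr|\le2\max_{y,y'\in\{\pm1\}^p}\sum_{a,b}m_{ab}y_ay'_b
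\]
for every real $p\times p$ matrix $(m_{ab})$.

\begin{lemma}\label{lem:sdp}
Let $H$ be a multigraph with $p$ vertices, edge weight $w$ and average weighted degree $\bar d\to\infty$. Suppose that we are given rescaled observations $\tilde Y$ of a known bias $\theta'$ with $w/\theta'^2\le\sigma^2$. There is a polynomial-time randomized estimator $\hat x$ such that $\pi_e=\PP(\hat x_e\ne x_e)$ does not depend on $x$, and $\pi_e\le\bar d^{-9}$ for all but an $o(1)$ fraction of the edges.
\end{lemma}

\begin{proof}
First multiply the labels by known uniform random signs, and undo this at the end. Then $\pi_e$ does not depend on $x$, and we may analyze the case $x\equiv1$. Put $r=\bar d^{-1/2}$ and $\lambda=\bar d^{-20}$. Let $b_e$ be the signed incidence vector of $e$, and let $L=\sum_ewb_eb_e^T$, summed over the edges currently present.

\emph{The estimator.} While some edge has $b_e^T(L+\lambda I)^{-1}b_e>r$, delete it. Each deletion multiplies $\det(L+\lambda I)$ by at most $e^{-wr}$. This determinant stays between $\lambda^p$ and $(\bar d+\lambda)^p$. So the deleted weight is at most $(p/r)\log(1+\bar d/\lambda)=o(p\bar d)$.

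On the remaining edges, maximize $\sum_{e=ab}\tilde Y_e\Sigma_{ab}$ over $\Sigma\succeq0$ with unit diagonal, to within $\lambda p$. Round by a random hyperplane. With $N_e=\tilde Y_e-w$ and $\ell_e=b_e^T\Sigma b_e$, comparison with the all-ones matrix gives
\begin{equation}\label{eq:opt}
\sum_e(w+N_e)\ell_e\le2\lambda p .
\end{equation}

\emph{Most of the noise is spectrally small.} Start from $M=\frac14(L+\lambda I)$ and go through the edges in a fixed order. If $r_e:=b_e^TM^{-1}b_e>8r$, skip $e$. Otherwise add $\xi_eb_eb_e^T$ to $M$, where $\xi_e=N_e+w/2$. We have $\xi_e^2\le3\sigma^2w\le3\sigma^4$, so $|r_e\xi_e|\le1/2$ for large $\bar d$. Hence $M$ stays positive definite. Let $F$ be the set of skipped edges. Whether $e\in F$ is decided before $N_e$ is revealed.

Fix an edge $f$ and follow $g=b_f^TM^{-1}b_f$, which starts at a value at most $4r$. Suppose that $g\le8r$ when an edge $e$ is added. Then $\alpha:=(b_f^TM^{-1}b_e)^2\le64r^2$. By the Sherman--Morrison formula, $g$ changes by
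\[
-\frac{\alpha\xi_e}{1+r_e\xi_e}\le-\alpha\xi_e+2\alpha r_e\xi_e^2\le-\alpha(N_e+w/4).
\]
Take $s=1/(128\sigma^2r^2)$, so that $s\alpha\sigma^2\le1/2$. By \eqref{eq:subg}, the process $e^{sg}$, stopped when $g$ first exceeds $8r$, is a supermartingale. Therefore
\[
\PP(f\in F)\le e^{-4sr}=e^{-\sqrt{\bar d}/(32\sigma^2)},\qquad\text{and so}\qquad \EE\,w(F)\le\lambda^2p .
\]

\emph{Conclusion.} The final matrix $M$ has nonnegative inner product with $\Sigma$. Hence $\sum_{e\notin F}N_e\ell_e\ge-\frac34\sum_ew\ell_e-\lambda p/4$. Orient the edges and put
\[
\Psi=\max_{y,y'\in\{\pm1\}^p}\sum_{e=ab\in F}N_ey_ay'_b .
\]
Since $\ell_e=2-2\Sigma_{ab}$, Grothendieck's inequality gives $|\sum_{e\in F}N_e\ell_e|\le6\Psi$. With \eqref{eq:opt} we get $\frac14\sum_ew\ell_e\le3\lambda p+6\Psi$.

For fixed $y,y'$, revealing the edges in order and using \eqref{eq:subg} gives
\[
\EE\exp\Bigl(\frac1\lambda\sum_{e=ab\in F}N_ey_ay'_b-\frac{\sigma^2w(F)}{2\lambda^2}\Bigr)\le1 .
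\]
Summing over $y,y'$ and applying Jensen's inequality yields
\[
\EE\Psi\le\lambda p\log4+\frac{\sigma^2\,\EE w(F)}{2\lambda}=O(\lambda p).
\]
So $\EE\sum_ew\ell_e=O(\lambda p)$. The hyperplane separates the ends of $e$ with probability at most $\frac12\sqrt{\ell_e}$. By Cauchy--Schwarz, the remaining edges satisfy $\sum_ew\pi_e=O(p\sqrt{\lambda\bar d})=O(p\bar d^{-9.5})$. Markov's inequality finishes the proof.
\end{proof}

The next lemma turns a success probability of $1/2$ into a short list that almost never fails. It rests on reverse hypercontractivity \cite{MOS}, of which we prove the case we need.

\begin{lemma}\label{lem:list}
Suppose that a randomized procedure, run on a degraded copy of $Y^1$, has its output in a given set with probability at least $1/2$. Run it $k^{129}$ times on the same $Y^1$, with independent degradations and coins. With probability $1-O(k^{-4})$, some output lies in the set.
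\end{lemma}

\begin{proof}
Let $\zeta,\zeta'$ be the noise vectors of $Y^1$ and of a degraded copy. We claim that for nonnegative $f,g$,
\begin{equation}\label{eq:rev}
\EE f(\zeta)g(\zeta')\ge\bigl(\EE f^{1/32}\;\EE g^{1/32}\bigr)^{32}.
\end{equation}
By induction on the number of edges it suffices to treat one edge. The joint law $\mu$ on $\{\pm1\}^2$ then has all atoms at least $1/16$.

Normalize so that $f^{1/32}$ and $g^{1/32}$ are densities with respect to the two marginals of $\mu$. Let $D_1,D_2$ be the relative entropies, and $v_1,v_2$ the total variation distances, of the resulting measures from those marginals. Coupling each coordinate optimally gives a coupling $\tilde\mu$ of the two new measures within total variation $v_1+v_2$ of $\mu$. By Pinsker's inequality,
\[
D(\tilde\mu\|\mu)\le\chi^2(\tilde\mu\|\mu)\le32(v_1+v_2)^2\le32(D_1+D_2)=\EE_{\tilde\mu}\log(fg).
\]
So $\log\EE_\mu fg\ge\EE_{\tilde\mu}\log(fg)-D(\tilde\mu\|\mu)\ge0$, which is \eqref{eq:rev}.

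Now let $g(\zeta')$ be the conditional success probability, so that $\EE g^{1/32}\ge1/2$. Let $f$ be the indicator of the event $\EE[g\mid\zeta]\le k^{-128}$. Then \eqref{eq:rev} gives $k^{-128}\,\EE f\ge(\EE f/2)^{32}$, so $\EE f=O(k^{-4})$. Outside this event, all runs fail with probability at most $e^{-k}$.
\end{proof}

\subsection{Large pieces}\label{sec:large}

Suppose that $|P|>q'$, and let $H=G[P]$. Let $d_a$ be the weighted degree of $a$ in $H$, let $\vol(S)=\sum_{a\in S}d_a$, and let $\vol=\vol(P)$. By admissibility,
\begin{equation}\label{eq:vol}
\vol\ge(1-k^{-1/4})|P|\Lambda/2-A\Lambda\ge|P|\Lambda/4 .
\end{equation}
Thus Lemma~\ref{lem:sdp} applies to $H$ with a degraded copy of $Y^1$.

Estimate the $\pi_e$ from $k$ runs on simulated data. Call $e$ \emph{reliable} if its estimate is at most $2\Lambda^{-6}$. With probability $1-O(k^{-4})$ all estimates are accurate to within $\Lambda^{-6}$, and we assume that they are. Then reliable edges have $\pi_e\le3\Lambda^{-6}$, and the unreliable edges have total weight $o(\vol)$.

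\subsubsection*{Short flows}
Call disjoint $q$-element sets $T_1,T_2\subseteq P$ \emph{linked} if they are joined by $\lceil A_0\Lambda/w\rceil$ edge-disjoint paths of reliable edges of $H$, of total weight at most $\Lambda^4$. A minimum cost flow computation decides this and returns the edge set $F(T_1,T_2)$ of such paths. The following variant of expander decomposition \cite{KVV} is used only in the analysis.

\begin{lemma}\label{lem:decomp}
There is a partition of $P$ such that the edges between parts have weight $o(\vol)$, and any two disjoint $q$-element subsets of the same part are linked.
\end{lemma}

\begin{proof}
Let $\phi=\Lambda^{-3/2}$, and start from the single part $P$. Split a part into $S$ and $S'$ whenever $|S|,|S'|\ge q$ and the reliable edges between them weigh less than
\[
2A_0\Lambda+\phi\min(\vol(S),\vol(S')).
\]
Suppose that we end with $f\ge2$ parts and total crossing weight $\chi$. A vertex $a$ is on the side of smaller volume at most $\log_2(\vol/d_a)$ times, and $\sum_ad_a\log_2(\vol/d_a)\le\vol\cdot\log_2k$. Including the unreliable edges,
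\[
\chi\le2A_0\Lambda(f-1)+o(\vol).
\]
No part $Q$ is admissible, by the minimality of $P$. So each part contains a weak vertex or has $w(\partial Q)>A\Lambda$ in $G$. Hence
\[
A\Lambda(f-|P\cap V_0|)\le\sum_Qw(\partial Q)\le A\Lambda+2\chi .
\]
By \eqref{eq:vol}, $\Lambda|P\cap V_0|=o(\vol)$. Since $A=8A_0$, the two displays give $\chi\le\chi/2+o(\vol)$, as required.

Now let $T_1,T_2$ lie in one part $Q$. Build a flow between them on the reliable edges of $Q$, each of capacity $w$, by shortest augmenting paths. Suppose that its value is still below $A_0\Lambda$. Let $S$ be a ball around $T_1$ in the residual graph that misses $T_2$. The residual capacity leaving $S$ is at least $A_0\Lambda+\phi\min(\vol(S),\vol(Q\setminus S))$, and each edge contributes at most $2w$. So the next layer of the ball has volume at least half of this amount.

Thus $\vol(S)$ grows geometrically at rate $\phi/2$ until it passes $\vol(Q)/2$, after which $\vol(Q\setminus S)$ shrinks at that rate. As $\vol\le k^2A_0\Lambda$, the ball reaches $T_2$ within $O(\Lambda/\phi)$ steps. All the augmenting paths together have weight $O(\Lambda^2/\phi)\le\Lambda^4$.
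\end{proof}

\subsubsection*{Selecting the pair}
Let $R(a,b)=w(a,b)/d_a$ be the random walk on $H$. Put $\mu=(\tau/D_0)^q$ and $K=D_0/(\mu\tau)$. For an edge $uv$ of $H$, define
\begin{gather*}
m_j(a)=\sum_{t=0}^j\bigl(R^t(u,a)+R^t(v,a)\bigr),\qquad \nu(a)=\min\bigl(1,Km_{q+1}(a)\bigr),\\
\omega^0_e=\min\Bigl(1,\ K\Lambda\Bigl(\frac{m_{q+1}(a)}{d_a}+\frac{m_{q+1}(b)}{d_b}\Bigr)\Bigr)\quad\text{for } e=ab .
\end{gather*}
Write $\nu(S)=\sum_{a\in S}\nu(a)$ and $\nu^T=\prod_{a\in T}\nu(a)$. Note that $\nu(P)=O(1)$ and $\sum_ew\omega^0_e=O(\Lambda)$.

Call $a$ a \emph{hub} if $d_a>D_0\Lambda$. Let $B$ be the set of vertices reachable from $u$ or $v$ by a path with no hub and at most $q-1$ steps, each step along a pair of weight at least $\eta\Lambda$. Then $|B|=O(1)$, and $m_{q-1}\ge(\eta/D_0)^{q-1}$ on $B$.

\begin{lemma}\label{lem:edge}
Some edge $uv$ of $H$ satisfies all of the following:
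\begin{enumerate}
\item[(i)] $u$ and $v$ are not weak;
\item[(ii)] $w(B,P^c)\le\eta\Lambda$;
\item[(iii)] the sum of $w\omega^0_e$ over the unreliable edges is at most $\tau\Lambda/8$;
\item[(iv)] the sum of $\nu^{T_1}\nu^{T_2}$ over the ordered pairs of disjoint $q$-element sets that are not linked is at most $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an oriented edge uniformly at random. Both ends are stationary for $R$, so $\EE m_{q+1}(a)=2(q+2)d_a/\vol$.

A weak vertex has degree at most $(1+q'A_0)\Lambda$. So $\vol(P\cap V_0)=o(\vol)$, and (i) holds with probability $1-o(1)$. The sum in (iii) has expectation $o(\Lambda)$.

Let $Q$ be the part of Lemma~\ref{lem:decomp} that contains $u$. Each step of a stationary walk changes part with probability $o(1)$, so $\EE\nu(P\setminus Q)=o(1)$. The sum in (iv) is at most $2\nu(P\setminus Q)\nu(P)^{2q-1}$. Hence (iii) and (iv) also hold with probability $1-o(1)$.

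Finally, by \eqref{eq:vol} and \eqref{eq:qprime},
\[
\EE\,w(B,P^c)\le\Bigl(\frac{D_0}\eta\Bigr)^q\,\frac{2(q+2)D_0\Lambda}{\vol}\,A\Lambda\le\frac{\eta\Lambda}2 .
\]
So (ii) holds with probability at least $1/2$.
\end{proof}

These conditions can be checked in polynomial time, and they involve no data. The round selects such a pair $u,v$. For the edges of $H$, set
\[
\omega_e=\min\Bigl(1,\ \omega^0_e+2\sum_{(T_1,T_2)\text{ linked}}\nu^{T_1}\nu^{T_2}\,\mathbf 1[e\in F(T_1,T_2)]\Bigr).
\]
For $S\subseteq P$, let $\partial_HS$ be its boundary in $H$, and put $\|S\|=\sum_{e\in\partial_HS}w\omega_e$. The purpose of the flows is the implication
\begin{equation}\label{eq:unbreak}
\|S\|<A_0\Lambda\quad\Longrightarrow\quad\min\bigl(\nu(S),\nu(P\setminus S)\bigr)<q .
\end{equation}
To prove it, keep each $a\in S$ independently with probability $\nu(a)$, and let $j$ be the number kept. Then the sum of $\nu^T$ over the $q$-element sets $T\subseteq S$ equals $\EE\binom jq\ge\EE(j-q+1)=\nu(S)-q+1$.

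Suppose that both $\nu(S)$ and $\nu(P\setminus S)$ are at least $q$. By (iv), the linked pairs with $T_1\subseteq S$ and $T_2\subseteq P\setminus S$ have $2\sum\nu^{T_1}\nu^{T_2}\ge1$. So $\omega$ dominates a convex combination of the indicators of their sets $F(T_1,T_2)$. Each of these sets meets $\partial_HS$ in weight at least $A_0\Lambda$. This proves \eqref{eq:unbreak}.

\subsubsection*{The guess}
Let $\mathcal T$ be the family of sets $T\subseteq B$ with $|T|<q$ that contain $u$ or $v$. The guess is made in three steps.
\begin{enumerate}
\item[(a)] Run the estimator of Lemma~\ref{lem:sdp} on $k^{129}$ degraded copies of $Y^1$, to get a list of labelings of $P$.
\item[(b)] Keep the labelings for which $\Phi(y)=\sum_e\omega_eY^2_ey_e$ is within $(3+4\Theta)\Lambda$ of its maximum over the list.
\item[(c)] Among these, take any $y$ such that $\sum_{e\in\partial_HT}Y^0_ey_e>0$ for all $T\in\mathcal T$, and guess $y_uy_v$.
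\end{enumerate}

We now prove Proposition~\ref{prop:round} in Case (3). For $y$ in the list, let $S_y$ be the set on which $y$ differs from $x$, replaced by its complement if necessary so that $\nu(S_y)\le\nu(P\setminus S_y)$. Each of the next three statements fails with probability $O(k^{-4})$.

\emph{The list contains a good labeling.} By (iii), and since $\sum_ew\omega_e=O(\Lambda^4)$, a single run has
\[
\EE\|S_y\|=\sum_ew\omega_e\pi_e\le\tau\Lambda/8+O(\Lambda^{-2})\le\tau\Lambda/4 .
\]
By Markov's inequality and Lemma~\ref{lem:list}, the list contains some $y^*$ with $\|S_{y^*}\|\le\tau\Lambda/2$.

\emph{Step (b) keeps $y^*$, and keeps only labelings with $\|S_y\|<A_0\Lambda$.} The list is independent of $Y^2$. By \eqref{eq:subg} and a union bound, each $y$ in it satisfies
\[
\bigl|\tfrac12(\Phi(x)-\Phi(y))-\|S_y\|\bigr|\le\sqrt{2\Theta\Lambda\|S_y\|}\le\tfrac12\|S_y\|+\Theta\Lambda .
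\]
That is, $\|S_y\|-2\Theta\Lambda\le\Phi(x)-\Phi(y)\le3\|S_y\|+2\Theta\Lambda$. Hence $y^*$ is kept, and every kept $y$ has $\|S_y\|\le(6+8\Theta)\Lambda<A_0\Lambda$.

\emph{Light pairs contribute little.} For $y$ in the list and $T\in\mathcal T$, consider two sets of edges: the edges of light pairs in $\partial_HT\cap\partial_HS_y$, and the edges of light pairs between $T$ and $S_y\setminus T$. These $O(k^{129})$ sets are independent of the main data on light pairs. By \eqref{eq:subg}, each such set $F$ has $|W(F)-w(F)|\le\sqrt{2\Theta\Lambda w(F)}$. By \eqref{eq:tau},
\begin{equation}\label{eq:light}
w(F)\le q^2\tau\Lambda\quad\Longrightarrow\quad|W(F)|\le\gamma\Lambda/20 .
\end{equation}

The rest of the argument is deterministic. Let $U=\{a:m_q(a)\ge\mu\}$. This set contains $u$, $v$ and $B$, and every vertex of $P$ that forms a heavy pair with a vertex of $B$. For $a\in U$, any $b\in P$ and any edge $e$ of $H$ at $a$, the definitions give
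\begin{equation}\label{eq:near}
\nu(a)=1,\qquad \nu(b)\ge\min\bigl(1,D_0R(a,b)/\tau\bigr),\qquad \omega_e\ge\min(1,D_0\Lambda/d_a).
\end{equation}
Every $T\in\mathcal T$ has $\Lambda/2<w(\partial T)\le(qD_0+1)\Lambda$, by (i) and (ii). So \eqref{eq:S}, \eqref{eq:U}, (ii) and \eqref{eq:eta} give
\begin{equation}\label{eq:margin}
W(\partial_HT)=W(\partial T)-W(T,P^c)\ge\gamma\Lambda/4 .
\end{equation}

\emph{The labeling $y^*$ passes (c).} Let $T\in\mathcal T$. By \eqref{eq:near}, $\omega=1$ on $\partial_HT$. So $F=\partial_HT\cap\partial_HS_{y^*}$ has weight at most $\tau\Lambda/2$. It is a union of whole pairs, which must therefore be light. By \eqref{eq:light} and \eqref{eq:margin}, the sum in (c) equals $W(\partial_HT)-2W(F)>0$.

\emph{A kept labeling with the wrong parity fails (c).} Let $y$ be kept, with $y_uy_v\ne x_ux_v$, and write $S=S_y$. By symmetry assume that $u\in S$. By \eqref{eq:unbreak} we have $\nu(S)<q$, and so $|S\cap U|<q$.

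We first show that $S\cap U$ contains no hub. Suppose that $a$ is one. By \eqref{eq:near},
\[
D_0\Lambda\,R(a,P\setminus S)\le\|S\|<A_0\Lambda .
\]
Also $R(a,b)\le A_0/D_0$ for all $b$, so \eqref{eq:near} gives $R(a,b)\le\nu(b)A_0/D_0$. Thus $R(a,S)<qA_0/D_0$. Adding the two bounds gives $1<(q+1)A_0/D_0=1$, which is absurd.

Let $T$ be the component of $u$ in the graph on $S$ formed by the pairs of weight at least $\eta\Lambda$. By induction on $j\le q-1$, each vertex at distance $j$ from $u$ in this graph lies in $U$, hence is not a hub, hence lies in $B$. No vertex is at distance $q-1$, because $|S\cap U|<q$. Therefore $T\in\mathcal T$.

Every pair $\{a,b\}$ with $a\in T$ and $b\in S\setminus T$ has weight less than $\eta\Lambda$. If the pair is heavy, then $b\in S\cap U$. So there are at most $q^2$ heavy pairs, and their ends have degree at most $(D_0+A)\Lambda$ in $G$. By \eqref{eq:U} and \eqref{eq:eta} they contribute at most $\gamma\Lambda/20$ to $|W(T,S\setminus T)|$.

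If the pair is light, then $w(a,b)\le\tau\Lambda\,\nu(b)$ by \eqref{eq:near}, since $a$ is not a hub. So the light pairs weigh at most $q^2\tau\Lambda$ in total, and by \eqref{eq:light} they also contribute at most $\gamma\Lambda/20$. By \eqref{eq:margin}, the sum in (c) for this $T$ equals
\[
-W(\partial_HT)+2W(T,S\setminus T)\le-\gamma\Lambda/4+\gamma\Lambda/5<0 .
\]

So step (c) finds a labeling, and every labeling it can find has $y_uy_v=x_ux_v$. This proves Proposition~\ref{prop:round}. There are fewer than $n$ rounds and each takes polynomial time, so Theorem~\ref{thm:alg} follows. \qed

\section{Directions and open problems}

The exponent in our running time is very large and depends on $\delta$, so the algorithm is not practical. It would be interesting to know whether a single convex relaxation, such as the SDP with triangle inequalities, reaches $\beta_G$ on every graph.

Our results are first order in $\beta$ and do not describe the window around $\beta_G$. They also leave open the exact threshold when the minimum cut stays bounded and $\eps\to0$. There Theorem~\ref{thm:alg} remains valid, but trees show that $\beta_G$ need not be the threshold. Finally, one can ask whether the correspondence between errors and erasures extends to larger alphabets and to asymmetric noise.

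\end{document}
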